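\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pd}{projdim}

\theoremstyle{definition}
\newtheorem{sit}{}[section]
\newtheorem{remark}[sit]{Remark}
\newtheorem{example}[sit]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[sit]{Theorem}
\newtheorem{proposition}[sit]{Proposition}
\newtheorem{lemma}[sit]{Lemma}
\newtheorem{corollary}[sit]{Corollary}

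\begin{document}
\title{Lifting and descending free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S25; Secondary 13D05, 17B66, 14L30}
\keywords{free divisors, logarithmic vector fields, flat morphisms, projective dimension, Kodaira--Spencer map, castling}

\begin{abstract}
Let $\varphi:X\to S$ be a morphism of smooth complex analytic germs, $f$ a reduced function on $S$, and $N$ Damon's normal module of $\varphi$ relative to $f$. When $\varphi$ is flat or $f$ is free, we prove that $f\circ\varphi$ defines a free divisor if and only if $f$ does and $N$ is Cohen--Macaulay of codimension $2$. No vector field is assumed to lift. This turns a sufficient condition of Buchweitz and Pike into a characterization.

The result comes from an exact formula for the projective dimension of the module of logarithmic vector fields along $f\circ\varphi$. For every $f$ the formula holds for all flat $\varphi$. It holds for all $\varphi$ with $f\circ\varphi$ reduced exactly when $f$ is free, and for all $\varphi$ with $f\circ\varphi\neq0$ exactly when $f$ has normal crossings. We also give conditions under which freeness forces vector fields to lift, and determine which homogeneous free divisors stay free under castling when neither side is a space of single vectors.
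\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
Let $f$ be a reduced equation of a hypersurface $V(f)$ in $S=(\CC^m,0)$. The vector fields $\eta$ with $\eta(f)\in(f)$ are called \emph{logarithmic}, and they form an $\calo_S$--module $\Der_S(-\log f)$. Following Saito \cite{Saito}, $V(f)$ is a \emph{free divisor} if this module is free. Plane curves, normal crossing divisors, reflection arrangements and many discriminants have this property.

Let $\vp:X=(\CC^n,0)\to S$ be holomorphic, and write $T^0_{X/S}$ and $T^1_{X/S}$ for the kernel and cokernel of its Jacobian matrix. Buchweitz and Pike \cite{BP} asked when the preimage of a free divisor under $\vp$ is free, and considered four conditions:
\begin{enumerate}[\rm(a)]
\item $T^0_{X/S}$ is free;
\item every element of $\Der_S(-\log f)$ lifts across $\vp$;
\item the preimage of the singular locus of $V(f)$ has codimension at least $2$;
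\item $T^1_{X/S}$ is Cohen--Macaulay of codimension $2$.
\end{enumerate}
For free $f$ they showed that (b) and (d) make $f\vp$ a reduced equation of a free divisor \cite[Theorem 3.5]{BP}, and that (a), (b) and (c) make its zero set free if $f\vp\ne0$ \cite[Theorem 3.4]{BP}. They also allowed Euler vector fields not to lift \cite[\S4]{BP}. Earlier constructions by pullback are due to Mond--Schulze \cite[\S4]{MS} and Buchweitz--Conca \cite{BC}. All of these give sufficient conditions, and all start from a free divisor on $S$.

We study the relation between the two hypersurfaces without assuming that any vector field lifts. It is governed by Damon's normal module $N$ \cite{Damon}, the quotient of $T^1_{X/S}$ by the Kodaira--Spencer classes of the logarithmic vector fields, through the formula
\begin{equation}\tag{$*$}\label{formula}
\pd\Der_X(-\log f\vp)=\max\{\pd\Der_S(-\log f),\ \pd N-2\}.
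\end{equation}
For a fixed $f$ we prove that \eqref{formula} holds
\begin{itemize}
\item for all flat $\vp$, with no condition on $f$;
\item for all $\vp$ with $f\vp$ reduced, if and only if $V(f)$ is free;
\item for all $\vp$ with $f\vp\neq0$, if and only if $V(f)$ has normal crossings.
\end{itemize}
The closest precedent we know is due to Mond \cite[Proposition 2.2]{Mond}, who treated free $f$ with $N$ of finite length. Projective dimensions for preimages of branch divisors under certain quotient maps have recently been studied by Benedetti--Faenzi--Marchesi \cite{BFM}.
\medskip

In \S\ref{sec:background} we introduce $N$ and show that (b) can always be arranged by adding variables to $X$, after which $T^1_{X/S}$ becomes $N$.

The main results are in \S\ref{sec:main}. Theorem \ref{thm:formula} establishes \eqref{formula}, and Theorem \ref{thm:free} is the resulting criterion for freeness. They contain both theorems of Buchweitz and Pike, supply converses, and weaken (c). The flat case rests on Proposition \ref{prop:descent}, by which freeness \emph{descends} along every flat map. This is an analogue of the theorem of Giraldo--Roeder \cite{GR} that smoothness of hypersurfaces descends along finite maps.

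One would like \eqref{formula} to hold with no hypothesis at all. It does not, and \S\ref{sec:sharp} proves the two ``only if'' statements above. In particular, (c) can be omitted from \cite[Theorem 3.4]{BP} for normal crossing divisors and for no other free divisor. We give no general criterion for the pairs $(\vp,f)$ outside Theorem \ref{thm:formula}.

In \S\ref{sec:force} we show that (b) and (d) themselves are necessary once the logarithmic vector fields of low order are known to lift. Finally, \S\ref{sec:castling} answers, for homogeneous divisors, the question of \cite[7.6, 7.7]{BP} on castling in higher rank.

\section{Logarithmic vector fields and the normal module}
\label{sec:background}

\begin{sit}\label{sit:conventions}
Throughout, $\vp:X=(\CC^n,0)\to S=(\CC^m,0)$ is holomorphic and $f\in\fm_S$ is reduced. Reduced functions are understood to be nonzero.

For any nonzero $h\in\calo_X$, a vector field preserves $(h)$ exactly when it preserves the ideal of each irreducible factor of $h$. So $\Der_X(-\log h)$ depends only on the set $V(h)$. We say that $V(h)$ \emph{is free} if this module is free, and that $h$ \emph{defines a free divisor}, or \emph{is free}, if in addition $h$ is reduced. By Saito's criterion \cite[(1.8)]{Saito}, $n$ logarithmic vector fields form a basis exactly when their determinant is a reduced equation of $V(h)$.

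The zero module has projective dimension $-\infty$ and counts as Cohen--Macaulay of every codimension. Thus a finite $\calo_X$--module is Cohen--Macaulay of codimension $2$ exactly when its projective dimension is at most $2$ and its support has codimension at least $2$.
\end{sit}

\subsection*{The normal module}

\begin{sit}
Let $T^0_X$ be the module of vector fields on $X$, and $T^0_S(\calo_X)=\calo_X^m$ that of vector fields along $\vp$. There is an exact sequence
\[
0\to T^0_{X/S}\to T^0_X\xrightarrow{\Jac(\vp)}T^0_S(\calo_X)\to T^1_{X/S}\to0 .
\]
The Kodaira--Spencer class $\delta_{KS}(\eta)$ of $\eta\in T^0_S$ is the image of $\eta\circ\vp$ in $T^1_{X/S}$, and $\eta$ \emph{lifts} if this class is zero. Put $P=\calo_X\otimes_{\calo_S}\Der_S(-\log f)$, with its natural map $\sigma:P\to T^0_S(\calo_X)$. The \emph{normal module} is
\[
N=T^0_S(\calo_X)\big/\big(\Jac(\vp)(T^0_X)+\sigma(P)\big).
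\]
This is the extended $\mathcal K_{V(f)}$--normal space of \cite{Damon}. Condition (b) says that the surjection $T^1_{X/S}\to N$ is an isomorphism.
\end{sit}

\begin{sit}
Suppose that $f\vp\ne0$, as is automatic for flat $\vp$. By the chain rule,
\[
M_0:=\{\xi\in T^0_X:\Jac(\vp)(\xi)\in\sigma(P)\}\ \subseteq\ M:=\Der_X(-\log f\vp).
\]
The map $\sigma$ is injective if $\vp$ is flat. It is also injective if $f$ is free, since then its determinant is a unit times $f\vp$. In both cases we get, as in \cite[Proposition 2.2]{Mond}, an exact sequence
\begin{equation}\label{eq:four}
0\to M_0\to T^0_X\oplus P\to T^0_S(\calo_X)\to N\to0 .
\end{equation}

If $f$ is free, let $\eta_1,\dots,\eta_m$ be a basis of $\Der_S(-\log f)$ and $\omega_1,\dots,\omega_m$ the dual meromorphic $1$--forms. Then $\Jac(\vp)(\xi)=\sum_i\langle\vp^*\omega_i,\xi\rangle\,\eta_i\circ\vp$, so
\begin{equation}\label{eq:M0}
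M_0=\{\xi\in T^0_X:\langle\vp^*\omega_i,\xi\rangle\in\calo_X\text{ for all }i\}.
\end{equation}
We shall use the following weakening of (c), stated for small representatives:
\begin{enumerate}
\item[(c$'$)] there is an analytic set $Z\subset X$ of codimension at least $2$ such that $V(f)$ has normal crossings at $\vp(x)$ for all $x\in V(f\vp)\setminus Z$.
\end{enumerate}
Smooth points count as normal crossings.
\end{sit}

\begin{lemma}\label{lem:equal}
We have $M_0=M$ if $\vp$ is flat, and also if $f$ is free, $f\vp\ne0$ and {\rm(c$'$)} holds.
\end{lemma}
\begin{proof}
The module $\Der_S(-\log f)$ is the kernel of $df:T^0_S\to\calo_S/(f)$. For flat $\vp$, it follows that $\sigma(P)$ is the kernel of $T^0_S(\calo_X)\to\calo_X/(f\vp)$. This map sends $\Jac(\vp)(\xi)$ to the class of $\xi(f\vp)$, whence $M_0=M$.

In the second case let $\xi\in M$ and $x\notin Z$. Near $\vp(x)$ there are coordinates $u_j$ with $V(f)=V(u_1\cdots u_k)$, where $k\geq0$. Each $\omega_i$ is there a holomorphic combination of the $du_j/u_j$ for $j\leq k$ and the $du_j$ for $j>k$. For $j\le k$ the function $u_j\vp$ divides $f\vp$ at $x$, so $\xi(u_j\vp)\in(u_j\vp)$ by \ref{sit:conventions}. Hence $\langle\vp^*\omega_i,\xi\rangle$ is holomorphic off $Z$, and therefore everywhere. Now use \eqref{eq:M0}.
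\end{proof}

\subsection*{Adding dimensions}
The next construction extends the one used for Euler vector fields in \cite[Corollary 4.2]{BP}. In the theory of singular foliations, maps built from flows in this way are known as bi-submersions \cite{AS}.

\begin{lemma}\label{lem:stab}
For any $\vp$ and $f$ there is a morphism $\Phi:Y=X\times(\CC^r,0)\to S$ such that $f\Phi$ is a unit times $f\vp$, condition {\rm(b)} holds for $\Phi$, and $T^1_{Y/S}\cong\calo_Y\otimes_{\calo_X}N$.
\end{lemma}
\begin{proof}
Let $\eta_1,\dots,\eta_r$ generate $\Der_S(-\log f)$, and compose their flows to get
\[
\Psi_t=\exp(t_1\eta_1)\circ\dots\circ\exp(t_r\eta_r),\qquad \Phi(x,t)=\Psi_t(\vp(x)).
\]
The automorphism $\Psi(s,t)=(\Psi_t(s),t)$ of $S\times(\CC^r,0)$ preserves $V(f)\times\CC^r$. It therefore multiplies $f$ by a unit, which is the first claim. It also preserves the module $L$ of logarithmic vector fields on $S\times(\CC^r,0)$ that annihilate all $t_j$. By flatness of the projection to $S$, the $\eta_k$ generate $L$.

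The field $\Psi_*(\partial/\partial t_j)-\partial/\partial t_j$ belongs to $L$ and equals $\eta_j$ at $t=0$. Write it as $\sum_kA_{jk}(s,t)\eta_k$. Replacing $A(s,t)$ by $A(s,t)-A(s,0)+\mathrm{Id}$, we may assume that $A$ is invertible. Since
\[
\frac{\partial\Phi}{\partial t_j}=\sum_kA_{jk}(\Phi,t)\,\eta_k\circ\Phi ,
\]
the $\partial\Phi/\partial t_j$ and the $\eta_k\circ\Phi$ span the same submodule of $\calo_Y^m$. This gives (b).

Finally, the derivative of $\Psi_t$ at $\vp(x)$ is an automorphism of $\calo_Y^m$. It takes $\partial\vp/\partial x_i$ to $\partial\Phi/\partial x_i$, and, because $\Psi$ preserves $L$, it takes the span of the $\eta_k\circ\vp$ onto that of the $\eta_k\circ\Phi$. It induces the required isomorphism.
\end{proof}

\begin{lemma}\label{lem:reduced}
The function $f\vp$ is reduced if and only if the support of $N$ has codimension at least $2$. In that case {\rm(c)} holds.
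\end{lemma}
\begin{proof}
Suppose that $f\vp$ is reduced. At every $x$ outside a set of codimension at least $2$, either $f\vp(x)\ne0$ or $d(f\vp)(x)\neq0$. In the first case all vector fields at $\vp(x)$ are logarithmic. Otherwise $V(f)$ is smooth at $\vp(x)$ and $\vp$ is transverse to it. So $N_x=0$ in both cases, and (c) holds.

Conversely, let $x\in V(f\vp)$ and $N_x=0$. Lemma \ref{lem:stab}, applied to the germ at $x$, gives a submersion $\Phi$. Then $f\Phi$ is reduced, and hence $f\vp$ is reduced at $x$. A function that is reduced off a set of codimension $2$ is reduced.
\end{proof}

\section{The Main Results}
\label{sec:main}

We first compare the two hypersurfaces when $\vp$ is flat. The tool is the classical trace of differential forms. It was used in \cite{JPS} to compare Milnor numbers under finite maps.

\begin{proposition}\label{prop:descent}
If $\vp$ is flat, then
\[
\pd\Der_S(-\log f)\leq\pd\Der_X(-\log f\vp).
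\]
In particular, if $V(f\vp)$ is free, then so is $V(f)$.
\end{proposition}
\begin{proof}
The fibre $\vp^{-1}(0)$ has dimension $n-m$. Appending to $\vp$ a system of parameters of this fibre gives a finite map $X\to S\times(\CC^{n-m},0)$ that still pulls $f$ back to $f\vp$. The logarithmic vector fields of $f$ on the product are the direct sum of a free module and the flat extension of $\Der_S(-\log f)$. So we may assume that $m=n$ and $\vp$ is finite. Choose a proper representative with $\vp^{-1}(0)=\{0\}$.

Let $g$ be a reduced equation of $V(f\vp)$, and let $\Omega_X$ be the module of meromorphic $(n-1)$--forms $\omega$ for which $g\omega$ and $g\,d\omega$ are holomorphic. Define $\Omega_S$ likewise with $f$. Membership in either module can be tested off a set of codimension $2$. With $dx=dx_1\wedge\dots\wedge dx_n$ we have
\[
g\,d(\iota_\xi dx/g)=(\operatorname{div}\xi-\xi(g)/g)\,dx .
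\]
Thus $\xi\mapsto\iota_\xi dx/g$ identifies $\Der_X(-\log g)$ with $\Omega_X$, and similarly on $S$.

We claim that $\vp^*$ maps $\Omega_S$ to $\Omega_X$, and that the trace, which is the sum over the local inverses of $\vp$, maps $\Omega_X$ to $\Omega_S$. Let $B$ be the union of $V(f)$ and the branch locus. Both claims are clear off $B$. The singular locus of $B$ and its preimage have codimension at least $2$, so it suffices to work near a smooth point of $B$.

There we may take $B=V(s_1)$, with $V(f)$ either empty or equal to $B$. The preimage of a small polydisc is a disjoint union of polydiscs, on each of which $\vp=(x_1^e,x_2,\dots,x_n)$ for some $e\geq1$. The claim for $\vp^*$ follows from $\vp^*(ds_1/s_1)=e\,dx_1/x_1$. On one such polydisc, the trace sums a form over the substitutions $x_1\mapsto\zeta x_1$ with $\zeta^e=1$. A holomorphic form invariant under these substitutions is a sum of terms
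\[
a(x_1^e,x_2,\dots,x_n)\,dx_J\quad\text{and}\quad b(x_1^e,x_2,\dots,x_n)\,x_1^{e-1}dx_1\wedge dx_J ,
\]
where $J\subseteq\{2,\dots,n\}$. It is therefore the pullback of a holomorphic form. For an invariant form that is logarithmic along $x_1=0$, replace $x_1^{e-1}dx_1$ by $dx_1/x_1$; it is the pullback of a form logarithmic along $s_1=0$. This proves the claim.

Both maps are $\calo_S$--linear, and their composite on $\Omega_S$ is multiplication by the degree of $\vp$. So $\Omega_S$ is a direct summand of $\Omega_X$ over $\calo_S$. As $\vp$ is finite, $\Omega_X$ has the same depth over $\calo_S$ as over $\calo_X$. The inequality now follows from the Auslander--Buchsbaum formula.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\vp:X\to S$ be a morphism of smooth germs and let $f\in\fm_S$ be reduced. Assume that either
\begin{enumerate}[\rm(i)]
\item $\vp$ is flat, or
\item $f$ is free, $f\vp\neq0$, and {\rm(c$'$)} holds.
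\end{enumerate}
Then
\[
\pd\Der_X(-\log f\vp)=\max\{\pd\Der_S(-\log f),\ \pd N-2\}.
\]
In particular, $V(f\vp)$ is free if and only if $V(f)$ is free and $\pd N\leq2$.
\end{theorem}
\begin{proof}
Put $p=\pd\Der_S(-\log f)$ and $\mu=\pd M$. In both cases $\pd P=p$. Also $p\leq\mu$, by Proposition \ref{prop:descent} in case (i) and because $p=0$ in case (ii).

Let $I$ be the kernel of $T^0_S(\calo_X)\to N$, so that $\pd I=\max\{0,\pd N-1\}$. Lemma \ref{lem:equal} and \eqref{eq:four} give an exact sequence
\[
0\to M\to T^0_X\oplus P\to I\to0 .
\]
Hence $\mu\leq\max\{p,\pd I-1\}$ and $\pd I\leq\max\{p,\mu+1\}=\mu+1$. Together with $p\leq\mu$ these give
\[
\mu=\max\{p,\pd I-1\}=\max\{p,\pd N-2\}.\qedhere
\]
\end{proof}

If we ask for $f\vp$ to be reduced, condition (c$'$) disappears.

\begin{theorem}\label{thm:free}
Let $\vp:X\to S$ be a morphism of smooth germs and let $f\in\fm_S$ be reduced.
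\begin{enumerate}[\rm(1)]
\item If $f$ defines a free divisor, then $f\vp$ defines a free divisor if and only if $N$ is Cohen--Macaulay of codimension $2$.
\item If $\vp$ is flat, then $f\vp$ defines a free divisor if and only if $f$ does and $N$ is Cohen--Macaulay of codimension $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduced}, either side of either equivalence implies that $f\vp$ is reduced, that $N$ is supported in codimension at least $2$, and that (c), hence (c$'$), holds. Now apply Theorem \ref{thm:formula}.
\end{proof}

\begin{corollary}\label{cor:BP}
Assume {\rm(b)}.
\begin{enumerate}[\rm(1)]
\item Under either hypothesis of Theorem \ref{thm:formula},
\[
\pd\Der_X(-\log f\vp)=\max\{\pd\Der_S(-\log f),\ \pd T^0_{X/S}\}.
\]
If moreover $f$ is free, then $\Der_X(-\log f\vp)\cong T^0_{X/S}\oplus P$.
\item If $\vp$ is flat or $f$ is free, then $f\vp$ defines a free divisor if and only if $f$ does and {\rm(d)} holds.
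\end{enumerate}
\end{corollary}
\begin{proof}
Here $N=T^1_{X/S}$, and $T^0_{X/S}$ is a second syzygy of this module. The map $M=M_0\to P$ has kernel $T^0_{X/S}$ and is onto by (b), so it splits when $P$ is free.
\end{proof}

\begin{remark}
Corollary \ref{cor:BP} contains \cite[Theorems 3.4 and 3.5]{BP}. Under the hypotheses of \cite[Corollary 4.2]{BP}, the module called $N$ there equals ours, so that result is a case of Theorem \ref{thm:free}(1). In the other direction, the ``if'' part of Theorem \ref{thm:free}(1) could be deduced from \cite[Theorem 3.5]{BP} and Lemma \ref{lem:stab}. The ``only if'' part then shows that, after adding variables, every reduced free pullback of a free divisor is obtained from a map satisfying (b) and (d).
\end{remark}

\begin{example}
Let $\vp$ be a versal deformation of an isolated complete intersection singularity of dimension $k\geq1$. It is flat, $T^1_{X/S}$ is nonzero and Cohen--Macaulay of codimension $k+1$, and the vector fields tangent to the discriminant lift \cite[6.12, 6.14]{Looijenga}. For every hypersurface $V(f)$ containing the discriminant we get
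\[
\pd\Der_X(-\log f\vp)=\max\{\pd\Der_S(-\log f),\ k-1\}.
\]
For curves, then, $V(f\vp)$ is free exactly when $V(f)$ is. This is the converse of \cite[Theorem 3.7]{BP}, which extends a result of Mond--van Straten. For $k\geq2$ the preimage is never free.
\end{example}

\begin{example}
Let a finite complex reflection group $\Gamma$ act on $X$, and let $E\subset X$ be any $\Gamma$--stable free divisor. By Proposition \ref{prop:descent}, $E/\Gamma$ is a free divisor in the smooth germ $X/\Gamma$. It is not required that $E$ contain the reflecting hyperplanes.
\end{example}

\section{Maps that are not flat}
\label{sec:sharp}

We now show that the conditions on $f$ in \S\ref{sec:main} are optimal. Two lemmas are needed.

The first is a variant, for analytic germs and in terms of arcs, of the smooth case of Bergner's theorem that a log canonical pair with locally free logarithmic tangent sheaf is toroidal \cite{Bergner}. The Lie algebra of linear parts plays a similar role for foliations in \cite{Fol}. We include a direct proof.

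\begin{lemma}\label{lem:arc}
Let $f$ define a free divisor that does not have normal crossings. Then there is an arc $\gamma:(\CC,0)\to S$ with $f\gamma\neq0$ such that some $\gamma^*\omega_i$ has a pole of order at least $2$.
\end{lemma}
\begin{proof}
The assertion does not depend on the choice of $f$ or of the basis $\eta_i$. If a logarithmic vector field is nonzero at $0$, its flow gives $V(f)\cong D'\times(\CC,0)$, where $D'$ is free and does not have normal crossings. An arc for $D'$ then serves for $V(f)$. So we may assume that all $\eta_i$ vanish at $0$. Their linear parts span a Lie subalgebra $\fg\subseteq\gl_m$.

We claim that some nontrivial $\CC$--linear combination of the $\eta_i$ has nilpotent, possibly zero, linear part. Suppose not. Then $\fg$ has dimension $m$ and contains no nonzero nilpotent matrix. Its Levi factor is therefore zero, and by Lie's theorem $\fg$ is triangular in some basis. Taking the diagonal is an injective, hence bijective, homomorphism from $\fg$ to the diagonal matrices. So $\fg$ is abelian and contains a matrix with distinct eigenvalues. In suitable coordinates it is thus the algebra of all diagonal matrices.

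By Saito's criterion the initial form of $f$ is now a multiple of $s_1\cdots s_m$. Some logarithmic vector field has the identity as its linear part. By Poincar\'e's linearization theorem, a coordinate change tangent to the identity turns it into $\sum s_j\partial/\partial s_j$. The ideal $(f)$ is then homogeneous and contains the initial form of $f$. Hence $(f)=(s_1\cdots s_m)$, a contradiction. This proves the claim.

After changing basis and coordinates, we may therefore assume that
\[
\eta_1(s_j)\in(s_{j+1},\dots,s_m)+\fm_S^2\qquad\text{for all }j.
\]
Give $s_j$ the weight $w_j$, where $0<w_1<\dots<w_m<2w_1$. Then every monomial of $\eta_1(s_j)$ has weight greater than $w_j$. By Cramer's rule $f\omega_1$ is holomorphic. Write
\[
f\omega_1=\sum_{\alpha\in A}s^\alpha\sum_jc_{\alpha j}\frac{ds_j}{s_j},
\]
with $A\subseteq\mathbb N^m$ and each vector $(c_{\alpha j})_j$ nonzero. Evaluating on $\eta_1$ gives $f=\sum c_{\alpha j}s^\alpha\eta_1(s_j)/s_j$. So the least weight of a monomial of $f$ exceeds the least weight of an element of $A$.

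Only componentwise minimal exponents can attain these two minima, and by Dickson's lemma there are finitely many of them. Avoiding finitely many hyperplanes, we can thus choose $w$ integral so that the minima are attained at a single $\alpha\in A$ and a single monomial $s^\beta$ of $f$, and so that $\sum_jc_{\alpha j}w_j\ne0$. Put $\gamma(t)=(t^{w_1},\dots,t^{w_m})$. Then $f\gamma$ has order $w\cdot\beta$, and $\gamma^*\omega_1$ has a pole of order $1+w\cdot\beta-w\cdot\alpha\geq2$.
\end{proof}

\begin{lemma}\label{lem:g}
Let $g=x^6+y^6+zx^4y^3+z^2x^3y^4\in\calo=\CC\{x,y,z\}$, and let $J=(g_x,g_y,g_z)$. Then $\calo/J$ is Cohen--Macaulay of codimension $2$ and $g^2\in J$, but $V(g)$ is not free.
\end{lemma}
\begin{proof}
Put $R=\CC\{z\}$, $\fn=(x,y)$ and $A=\calo/(g_x,g_y)$. As $(g_x,g_y,z)=(x^5,y^5,z)$, the ring $A$ is Cohen--Macaulay of dimension one, and it is $R$--free on the monomials $x^iy^j$ with $0\le i,j\leq4$.

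Modulo $\fn^6$ we have $g_x\equiv6x^5$ and $g_y\equiv6y^5$. Since $\fn^9=(x^5,y^5)\fn^4$, it follows that $\fn^9A\subseteq\fn^{10}A$, so $\fn^9A=0$. In particular $g^2\in J$, and $x^5y^3=x^3y^5=0$ in $A$.

Put $u=x^4y^3$ and $v=x^3y^4$. Then $g_z=u+2zv$, and the relations just found give $g_zA=Rg_z\oplus Rx^4y^4$. Hence $B=\calo/J$ is $R$--free on the basis monomials other than $u$ and $x^4y^4$. It is thus Cohen--Macaulay of codimension $2$.

In $B$ we have $\fn v=0$ and $u=-2zv$. The identity $xg_x+yg_y=6g+zu+z^2v$ gives $6g=z^2v$ in $B$. So $gB=Rz^2v$, and $v$ is a nonzero element of $\calo/(J,g)$ annihilated by $(x,y,z^2)$. This ring therefore has projective dimension $3$, and its second syzygy $\Der(-\log g)$ is not free.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $f\in\fm_S$ be reduced.
\begin{enumerate}[\rm(1)]
\item If $f$ is not free, there is a morphism of smooth germs $\Phi:Y\to S$ satisfying {\rm(b)} and {\rm(d)} such that $f\Phi$ defines a free divisor.
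\item If $f$ is free but does not have normal crossings, there is a morphism of smooth germs $\Phi:Y\to S$ satisfying {\rm(a)} and {\rm(b)} such that $f\Phi\neq0$ and $V(f\Phi)$ is not free.
\end{enumerate}
Consequently, \eqref{formula} holds for all $\vp$ with $f\vp$ reduced if and only if $f$ is free, and it holds for all $\vp$ with $f\vp\ne0$ if and only if $V(f)$ has normal crossings.
\end{theorem}
\begin{proof}
For (1), write $f$ as a Weierstrass polynomial in $s_m$. Its discriminant is nonzero, so it does not vanish identically on some line $\ell$ through $0$ in $\CC^{m-1}$. Let $\vp$ be the inclusion of the plane $\ell\times\CC$. Then $f\vp$ is a reduced plane curve, hence free, and $N$ has finite length by Lemma \ref{lem:reduced}. The map $\Phi$ of Lemma \ref{lem:stab} has the stated properties.

For (2), take $\gamma$ and $g$ from Lemmas \ref{lem:arc} and \ref{lem:g}, and put $\vp=\gamma\circ g$. Then $V(f\vp)=V(g)$. Let $k\geq2$ be the largest pole order among the $\gamma^*\omega_i$. By \eqref{eq:M0},
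\[
M_0=\{\xi:\xi(g)\in(g^k)\}.
\]
This is the syzygy module of $g_x,g_y,g_z,g^k$. These elements generate $J$, so $M_0$ is free. By \eqref{eq:four}, $\pd N\leq2$. The map $\Phi$ of Lemma \ref{lem:stab} therefore satisfies (b) and $\pd T^1_{Y/S}\leq2$, which gives (a). But $V(f\Phi)=V(g)\times\CC^r$ is not free.

In both cases \eqref{formula} fails for $\Phi$. The remaining implications follow from Theorem \ref{thm:formula}(ii) and Lemma \ref{lem:reduced}.
\end{proof}

\begin{remark}
Lemma \ref{lem:g} also shows that (b) cannot simply be deleted from \cite[Theorem 3.5]{BP}. The flat map $g:(\CC^3,0)\to(\CC,0)$ satisfies (d) and has $0$ as its only critical value, yet $g^{-1}(0)$ is not free.
\end{remark}

\section{Forcing vector fields to lift}
\label{sec:force}

Freeness of $f\vp$ does not imply (b) in general, as is seen by taking $f=s_1$ and for $\vp$ the equation of a plane curve that is not quasihomogeneous. It does imply (b) if the vector fields of low order lift.

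\begin{theorem}\label{thm:force}
Let $f$ define a free divisor, let $n\geq2$, and let the critical locus of $\vp$ have codimension at least $2$. Assume one of the following.
\begin{enumerate}[\rm(i)]
\item There is an ideal $\fq\subseteq\fm_X$, generated by $n-2$ elements, such that $T^1_{X/S}/\fq T^1_{X/S}$ has finite length and $\delta_{KS}(\Der_S(-\log f))\subseteq\fq T^1_{X/S}$.
\item The components of $\vp$ are forms of one degree $d$, the polynomial $f$ is homogeneous, and all homogeneous logarithmic vector fields with coefficients of degree at most $m$ lift.
\end{enumerate}
Then $f\vp$ defines a free divisor if and only if {\rm(b)} and {\rm(d)} hold.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:BP}(2), it suffices to assume that $f\vp$ defines a free divisor and to prove that $K=\ker(T^1_{X/S}\to N)$ is zero.

In case (i), Theorem \ref{thm:free} shows that $N$ is zero or Cohen--Macaulay of dimension $n-2$. So the first Koszul homology of the generators of $\fq$ on $N$ vanishes, and $K/\fq K\to T^1_{X/S}/\fq T^1_{X/S}$ is injective. By hypothesis this map is zero. Nakayama's lemma gives $K=0$.

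In case (ii) we work with graded modules over the polynomial ring. Define the weight of a vector field as the degree of its coefficients minus one, and give $1\otimes\eta\in P$ the weight of $\eta$ multiplied by $d$. Lemmas \ref{lem:equal} and \ref{lem:reduced} yield a graded exact sequence
\[
0\to T^0_{X/S}\to M\to P\to K\to0 .
\]
Choose homogeneous bases of $M$ and $P$, and let $M'$ and $P'$ be spanned by the basis elements of weight less than $dm$. By hypothesis $M'$ maps onto $P'$. So the kernel $V$ of $M'\to P'$ is a direct summand of $M$.

Cramer's rule gives elements of $T^0_{X/S}$ whose coefficients are maximal minors of $\Jac(\vp)$ and which span a submodule of full rank $n-m$. They have weight $m(d-1)-1<dm$, so they lie in $V$. Thus $T^0_{X/S}/V$ is a torsion submodule of the free module $M/V$, and is zero. It follows that $K$ is the cokernel of an injective map $M/V\to P$ of free modules of rank $m$. As $K$ is supported in the critical locus, the determinant of this map is a unit, and $K=0$.
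\end{proof}

\begin{remark}
For $\vp$ as in the theorem, choose any $\fq\subseteq\fm_X$ with $n-2$ generators such that $T^1_{X/S}/\fq T^1_{X/S}$ has finite length $k$. Then (i) applies to every free divisor whose logarithmic vector fields lie in $\ker\delta_{KS}+\fm_S^kT^0_S$.

In (ii) the Euler vector field always lifts. So (ii) applies whenever the other members of a homogeneous basis have degree greater than $m$, a bound independent of $\vp$. For $m=2$ this covers unions of at least four members of a pencil. For pencils of plane curves, results of this kind are due to Vall\`es \cite{Valles} and Dimca \cite{Dimca}, who also use the vector field formed from the Jacobian minors.
\end{remark}

We deduce a converse to \cite[Proposition 5.1]{BP}.

\begin{corollary}
Let $h$ define a free divisor in $(\CC^a,0)$, and let $I=(g_1,\dots,g_b)$ be a proper ideal of $\calo_{\CC^a,0}$ of codimension at least $2$. Then $h\cdot\sum_ig_iy_i$ defines a free divisor in $(\CC^a\times\CC^b,0)$ if and only if $\calo_{\CC^a,0}/I$ is Cohen--Macaulay of codimension $2$ and $\eta(I)\subseteq I$ for all $\eta\in\Der(-\log h)$.
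\end{corollary}
\begin{proof}
Take $\vp(x,y)=(x,\sum g_iy_i)$ and $f(x,t)=h(x)t$. Then $T^1_{X/S}\cong\calo_X/I\calo_X$. The module $\Der_S(-\log f)$ is generated by $t\,\partial/\partial t$, whose Kodaira--Spencer class is zero, and by the $\eta\in\Der(-\log h)$, whose classes are $-\sum\eta(g_i)y_i$. So the two stated conditions are (d) and (b). Apply Theorem \ref{thm:force}(i), with $\fq$ generated by $y_1,\dots,y_b$ and by $a-2$ functions of $x$ that cut $V(I)$ down to the origin.
\end{proof}

\section{Castling}
\label{sec:castling}

Castling preserves linear free divisors \cite{GMS}. By \cite[Theorem 7.2]{BP}, it takes a free divisor in $\CC^{a}$ that is not suspended to a free divisor in the space of $(a-1)\times a$ matrices. For $a\geq3$ the map involved is not flat, and freeness can fail to descend along it.

\begin{example}
For $c_1,c_2,c_3\in\CC^2$, let
\[
\vp(c_1,c_2,c_3)=(\det(c_2,c_3),\det(c_3,c_1),\det(c_1,c_2)).
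\]
The polynomial $f=s_1s_2s_3(s_1+s_2+s_3)$ is not free \cite[\S2]{Mond}. Its pullback $f\vp$ is reduced of degree $8$, and vanishes where three of the points $0,c_1,c_2,c_3$ are collinear. The projective transformations of the plane that fix $0$ preserve collinearity, and they give four linear and two quadratic logarithmic vector fields. These are independent off $V(f\vp)$, because only the identity fixes four points in general position. Their determinant has degree $8$, so $f\vp$ is free by Saito's criterion.
\end{example}

\begin{sit}
In higher rank castling can destroy freeness, and \cite[7.6, 7.7]{BP} asks which hypothesis prevents this. Let $W=\CC^a$ and $2\leq k\leq a-2$. Let $G$ be the Grassmannian of $k$--planes in $W$, with tautological subbundle $U$ and quotient bundle $Q$. The injective maps in
\[
X=\Hom(\CC^k,W)\qquad\text{and}\qquad X'=\Hom(\CC^{a-k},W^*)
\]
form the frame bundles of $U$ and of $Q^*$. A nonempty reduced divisor $D\subset G$ thus determines homogeneous divisors $E\subset X$ and $E'\subset X'$, and these are castling transforms of each other. We work algebraically, and let $\calt$ be the sheaf of vector fields on $G$ logarithmic along $D$.
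\end{sit}

\begin{theorem}
The divisor $E$ is free if and only if $\calt$ is the vector bundle associated with $U$ by a rational representation of $\GL_k$. In that case the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $E'$ is free;
\item $\calt$ is a direct sum of line bundles;
\item $\Der_X(-\log E)$ has a basis consisting of a basis of $\gl_k$ and of $\SL_k$--invariant vector fields.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R=\CC[X]$, with irrelevant ideal $\fm$, and let $q:X^\circ\to G$ be the frame bundle. The complement of $X^\circ$ in $X$ has codimension $a-k+1\geq3$, so $H^1(X^\circ,\calo)=0$. As $q$ is a principal $\GL_k$--bundle, taking sections over $X^\circ$ gives an equivariant exact sequence
\[
0\to R\otimes\gl_k\to M\to C\to0,\qquad M=\Der_X(-\log E),\quad C=\Gamma(X^\circ,q^*\calt).
\]

The constant vector fields in $M$ form a proper $\GL_k$--stable subspace of $X$, which must be $\Hom(\CC^k,W_0)$ for some $W_0\ne W$. Linear vector fields in $\fm M$ take their values in this subspace, while the field $x\mapsto xb$ with $0\ne b\in\gl_k$ does not. So $\gl_k\to M/\fm M$ is injective. It follows that $M$ is free if and only if $C$ is.

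Since $\GL_k$ is reductive, $C$ is free exactly when it is equivariantly isomorphic to $R\otimes F$ for a representation $F$. By descent along $q$, this says that $\calt$ is the bundle associated with $F$. The first assertion is proved.

In that case $M/\fm M\cong\gl_k\oplus F$, so by reductivity (3) holds exactly when $\SL_k$ acts trivially on $F$. Then $\calt$ is a sum of powers of $\det U\cong\det Q^*$. This gives (2), and it gives (1) by the first assertion applied to $X'$.

Conversely, assume (1) or (2). Restrict to the space $\PP^k\subset G$ of hyperplanes in a fixed $(k+1)$--dimensional subspace of $W$. There $Q\cong\calo(1)\oplus\calo^{a-k-1}$, so every bundle associated with $Q^*$ is a sum of line bundles. Hence $\calt|_{\PP^k}$ is a sum of line bundles in either case. On the other hand, each irreducible summand of $F$ gives a summand of $\calt|_{\PP^k}$ that is an irreducible homogeneous bundle. Such bundles are stable \cite{Ramanan}, hence indecomposable. By the Krull--Schmidt theorem all these summands have rank one. So $\SL_k$ acts trivially on $F$, and (3) holds.
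\end{proof}

\end{document}
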